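\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Solitons and Periodic Solutions of the Symmetric\\[3pt]
$\phi^{4n}$-$\phi^{2n}|\phi|$-$\phi^2$ Triple Well Model for Every $n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}
\noindent{\bf Abstract}

The symmetric $\phi^{4n}$-$\phi^{2n}|\phi|$-$\phi^2$ model was introduced by Khare and Saxena,
who asked for its full kink and its periodic solutions when $n\ge2$. For every such $n$ and
all positive couplings we obtain all the bounded static solutions. The new ones are explicit
series that converge geometrically and uniformly on the whole line. For the pulse on a nonzero
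background, $\phi^{2n-1}$ is a continuous superposition of kink-antikink pairs with positive
weights. This replaces a formula proposed earlier, which fails for $n\ge2$. We also prove that
this pulse and the full kink have no closed form in elementary, elliptic or hypergeometric
functions at any coupling, and that their inverse functions are never elementary. The periodic
solutions have no closed form outside an at most countable set of algebraic parameter values.

\section{Introduction}

A term $\phi^2|\phi|$ in a Landau free energy makes a transition first order without breaking
the symmetry $\phi\to-\phi$. Such a term arises in superconductors \cite{hlm} and has been used
to study defect formation at transitions of tunable order \cite{sz}. Khare and Saxena \cite{ks}
studied the solitons of this model and embedded it in a family whose potential, after
rescaling, is
\begin{equation}\label{V}
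V(\phi)=\frac{\mu}{2}\phi^2-\frac{|\phi|^{p+2}}{p+2}+\frac{\phi^{2p+2}}{2p+2}\,,
\qquad p=2n-1\,,\quad n=1,2,3,\dots
\end{equation}
Positive couplings correspond to $\mu>0$, and the transition is at $\mu_c=(p+1)/(p+2)^2$.
For arbitrary $n$ they found the half kinks at $\mu=\mu_c$ and a pulse on the zero background,
and they proposed a second pulse on a nonzero background. The third of their open problems asks
for an analytic form of the full kink at $\mu<\mu_c$, and for periodic solutions.

For $n=1$ the static equation also describes quantum droplets, and its kink and pulses are known
explicitly \cite{k1,k2}. Explicit or implicit kinks are known for many other higher order
potentials, typically because these have enough multiple zeros \cite{kcs,gmb}. Manton
\cite{manton} explains this through the genus of the Riemann surface of the first integral.
For $n\ge2$ the missing solutions of (\ref{V}) lead to hyperelliptic integrals. That alone does
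not decide whether they have a closed form, since such integrals can be elementary at special
parameter values \cite{pv,pillai}.

Here we address the problem for every $n\ge2$. We construct all the missing solutions as
globally convergent series, with coefficients given by explicit recursions. We then prove that
the series for the kink and the pulse cannot be summed in closed form for any $\mu$, and that
there is no continuous family of closed form periodic solutions. The use of a conformal change
of the independent variable to get a globally convergent series goes back to Poincar\'e and
Sundman, and exponential expansions of a kink about its vacuum are standard \cite{mussardo}.
Our contribution to the construction is to locate the relevant complex singularities. The
impossibility proofs use a general criterion from \cite{npt,krs}, which we apply by studying the
periods of the hyperelliptic integral.

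Section 2 classifies the bounded solutions. Section 3 gives the series and the superposition
formula, and Section 4 treats closed forms. Section 5 contains a summary and some open problems.
The Appendix records the formulas for $n=1$.

\section{Analysis of the Generalized Triple Well Model}

The field equation $\phi_{xx}=V'(\phi)$ has the first integral $\phi_x^2=C+2V(\phi)$. Where
$\phi\ge0$ these two equations read
\begin{equation}\label{ode}
\phi_{xx}=f(\phi)\,,\qquad \phi_x^2=P(\phi)\,,
\end{equation}
with the polynomials
\begin{equation}\label{P}
f(u)=\mu u-u^{p+1}+u^{2p+1},\qquad P(u)=C+U(u),\qquad
U(u)=u^2\Big(\mu-\frac{2u^p}{p+2}+\frac{u^{2p}}{p+1}\Big).
\end{equation}
Analytic continuation of a solution always refers to (\ref{ode}). We will often use
\begin{equation}\label{rot}
U(\zeta u)=\zeta^2U(u)\,,\qquad \zeta=e^{i\psi}\,,\qquad \psi=2\pi/p\,.
\end{equation}

If $\mu\ge1/4$ then $\phi V'(\phi)\ge0$, so $\phi^2$ is convex and every bounded solution is
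constant. Unless stated otherwise we take $0<\mu<1/4$. Put
\begin{equation}\label{const}
D=\frac{1+\sqrt{1-4\mu}}{2}\,,\qquad \delta=D^{1/p}\,,\qquad \delta_-=(1-D)^{1/p}\,.
\end{equation}
On the positive axis $V$ rises to a maximum at $\delta_-$, falls to a minimum at $\delta$, and
then rises to infinity. At the minimum we define
\begin{equation}
M^2=V''(\delta)=pD(2D-1)\,,\qquad
C_\delta=-2V(\delta)=p\,\delta^2D\Big(\frac{D}{p+1}-\frac1{p+2}\Big)\,.
\end{equation}
The constant $C_\delta$ has the sign of $\mu_c-\mu$. A bounded nonconstant solution sweeps out a
bounded component of the set $C+2V>0$. Up to translation, reflection and sign, there are
therefore three cases.

\medskip\noindent{\bf Case I: $C=0$, $\mu\le\mu_c$}

These are the pulse and the half kink found in \cite{ks},
\begin{equation}\label{zero}
\phi^p=\frac{(p+2)\mu}{1+\sqrt{1-\mu/\mu_c}\,\cosh(p\sqrt\mu\,x)}\quad(\mu<\mu_c),\qquad
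\phi^p=\frac{D}{1+e^{-p\sqrt\mu\,x}}\quad(\mu=\mu_c).
\end{equation}

\medskip\noindent{\bf Case II: $-2V(\delta_-)<C<0$, $C\le C_\delta$}

Here $P$ has three positive zeros $\phi_1<\phi_2\le\phi_3$, and $\phi_1\le\phi\le\phi_2$.
For $C<C_\delta$ the solution is a periodic pulse. For $C=C_\delta$, which requires
$\mu>\mu_c$, it is a single pulse on the background $\phi_2=\phi_3=\delta$.

\medskip\noindent{\bf Case III: $0<C\le C_\delta$}

Here $\mu<\mu_c$, the polynomial $P$ has two positive zeros $\phi_2\le\phi_3$, and
$|\phi|\le\phi_2$. For $C<C_\delta$ the solution is a periodic kink. For $C=C_\delta$ it is the
full kink from $-\delta$ to $\delta$. In this case we set $\phi_1=0$.

\medskip
In Cases II and III we choose the origin so that $\phi(0)=\phi_1$ and $\phi$ increases for
small $x>0$. For $C<C_\delta$ let
\begin{equation}\label{LH}
L=\int_{\phi_1}^{\phi_2}\frac{du}{\sqrt{P(u)}}\,,\qquad
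H=\int_{\phi_2}^{\phi_3}\frac{du}{\sqrt{-P(u)}}\,.
\end{equation}
The period is $2L$ in Case II and $4L$ in Case III. There are unique $0<m<1$ and $\beta>0$ with
\begin{equation}\label{mod}
\beta L=K(m)\,,\qquad \beta H=K(1-m)\,,
\end{equation}
where $K$ is the complete elliptic integral of the first kind. For $C=C_\delta$ we set
\begin{equation}\label{sol}
L=\infty\,,\qquad H=\pi/M\,,\qquad m=1\,,\qquad \beta=M/2\,,
\end{equation}
so that $\sn(\beta x,m)=\tanh(Mx/2)$.

\section{Kink, Pulse and Periodic Solutions for $n\ge2$}

From now on $p\ge3$ and we are in Case II or III. Define
\begin{equation}\label{X}
G(r)=\mu r^2+\frac{2r^{p+2}}{p+2}+\frac{r^{2p+2}}{p+1}\,,\qquad
X=\Re\int_0^\infty\frac{dr}{\sqrt{G(r)+Ce^{-i\psi}}}\,,
\end{equation}
with the principal square root, and put
\begin{equation}\label{kappa}
B(\xi)=m\sn^2(\beta\xi,m)\,,\qquad \kappa=B(X)\,.
\end{equation}
We will see that $0<X<L$, so that $0<\kappa<1$. The number $\kappa$ controls the convergence of
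all our series.

\subsection{The Solutions for Complex $x$}

Let $S$ be the sector $0<\arg u<\pi/p$, and let $\mathcal R$ be the rectangle $0<\Re x<L$,
$0<\Im x<H$. Put $x_*=X+iH$ and $Y=\int_0^{\phi_1}du/\sqrt{-P}$, with $Y=0$ in Case III.
Let $\Gamma$ be the curve
\begin{equation}\label{gamma}
\gamma(r)=iY+\int_0^r\frac{dv}{\sqrt{G(v)+Ce^{-i\psi}}}\,,\qquad 0\le r\le\infty\,.
\end{equation}

\begin{lemma}\label{map}
We have $0<X<L$ and $\gamma(\infty)=x_*$. The curve $\Gamma$ is a graph over $[0,X]$, strictly
decreasing in Case II and strictly increasing in Case III. Let $\Omega$ be the region above
$(0,L)$ and below the union of $\Gamma$ and $[X,L)+iH$. Then $\phi$ continues to a conformal map
of $\Omega$ onto $S$. It is continuous up to the boundary except at $x_*$, where
\begin{equation}\label{pole}
(x-x_*)\,\phi^p(x)\longrightarrow\frac{\sqrt{p+1}}{p}\,,
\end{equation}
and it is real on $\partial\Omega\setminus\Gamma$. If $L=\infty$, then $\phi\to\delta$ as
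$\Re x\to\infty$.
\end{lemma}

\begin{proof}
On the ray $u=re^{i\pi/p}$ we have $P=e^{i\psi}[G(r)+Ce^{-i\psi}]$. The bracket is never real,
because $0<\psi<\pi$. Follow $\arg P$ around the boundary of a large part of $S$, passing above
the positive zeros. The changes along the real axis, the large arc and the returning ray tend to
\[
-3\pi,\quad 2\pi+\psi,\quad \pi-\psi\quad\text{(Case II)},\qquad\qquad
-2\pi,\quad 2\pi+\psi,\quad -\psi\quad\text{(Case III)}.
\]
Both sums vanish, so $P$ has no zero in $S$. Hence $x(u)=\int_{\phi_1}^u dv/\sqrt{P(v)}$ is
holomorphic in $S$, where we take the root that is positive on $(\phi_1,\phi_2)$.

Suppose first that $C<C_\delta$. Then $x(u)$ is continuous on the closed sector, including
$u=\infty$. On the intervals $(0,\phi_1)$, $(\phi_1,\phi_2)$, $(\phi_2,\phi_3)$ and
$(\phi_3,\infty)$, the phase of $1/\sqrt P$ is $-i$, $1$, $i$ and $-1$ respectively. Thus $x$
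runs along straight segments from $iY$ to $0$, to $L$, to $L+iH$, and then horizontally to the
left. On the ray, $x(re^{i\pi/p})=\gamma(r)$. The integrand of (\ref{gamma}) has positive real
part, and its imaginary part has the sign of $C$. This proves the monotonicity of $\Gamma$.
The two boundary paths end at the same point $x(\infty)$, so $\gamma(\infty)=X+iH$ with
$0<X<L$. Therefore $x$ maps $\partial S$ bijectively onto the Jordan curve $\partial\Omega$.
By the argument principle it maps $S$ conformally onto $\Omega$, and its inverse continues $\phi$.

If $C=C_\delta$, then $z=e^{-Mx(u)}$ is a holomorphic coordinate near $u=\delta$, real on the
real axis. The part of $S$ with $|z|<\epsilon$ in this coordinate is mapped bijectively onto the
half strip $\Re x>M^{-1}\ln(1/\epsilon)$, $0<\Im x<\pi/M$. Remove this part and repeat the
argument, with its rim in the role of $[\phi_2,\phi_3]$.

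Finally, $\sqrt P\sim-u^{p+1}/\sqrt{p+1}$ as $u\to\infty$ in $S$, which gives (\ref{pole}).
\end{proof}

Below we write $\phi=F(t)=\sum_{k\ge0}b_kt^k$, where $t(x)$ satisfies $t_x^2=q(t)$ for a
polynomial $q$. Equation (\ref{ode}) then becomes
\begin{equation}\label{Feq}
qF''+\tfrac12q'F'=f(F)=\sum_{k\ge0}f_kt^k\,.
\end{equation}
Here $f_k$, the coefficient of $t^k$ in $\mu F-F^{p+1}+F^{2p+1}$, is a polynomial in
$b_0,\dots,b_k$. We set $b_{-1}=0$.

\subsection{Pulse and Periodic Pulse Solutions}

\begin{theorem}\label{thpulse}
In Case II the solution is, for all real $x$,
\begin{equation}\label{ser1}
\phi(x)=\sum_{k\ge0}b_k\sn^{2k}(\beta x,m)\,,
\end{equation}
where $b_0=\phi_1$ and, for $k\ge0$,
\begin{equation}\label{rec1}
(k+1)(2k+1)b_{k+1}=2(1+m)k^2b_k-m(k-1)(2k-1)b_{k-1}+\frac{f_k}{2\beta^2}\,.
\end{equation}
The coefficients satisfy $0<b_{k+1}<\kappa b_k$ for $k\ge1$, and $\limsup b_k^{1/k}=\kappa$.
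The sum of the terms with $k\le N$ differs from $\phi$ by at most $(\phi_2-\phi_1)\kappa^N$
on the whole line. Moreover,
\begin{equation}\label{sup}
\phi^p(x)=\phi_1^p+\frac{\sqrt{p+1}}{p}\,\Psi(x,X)+\int_0^X\sigma(\xi)\,\Psi(x,\xi)\,d\xi\,,
\qquad
\Psi(x,\xi)=\frac{B'(\xi)\sn^2(\beta x,m)}{1-B(\xi)\sn^2(\beta x,m)}\,,
\end{equation}
where the weight $\sigma(\xi)=\pi^{-1}\Im\phi^p(\xi+iH)$ is strictly positive on $(0,X)$.
\end{theorem}

\begin{proof}
By (\ref{mod}) and (\ref{sol}), $t=\sn^2(\beta x,m)$ maps $\mathcal R$ conformally onto the
upper half plane. The left, bottom and right sides go to $(-\infty,0)$, $(0,1)$ and $(1,1/m)$.
On the top side, $t(\xi+iH)=1/B(\xi)$.

In Case II, Lemma \ref{map} gives $\mathcal R\subset\Omega$. Thus $F(t)=\phi(x)$ is holomorphic
in the upper half plane, and it is real and continuous on $(-\infty,1/\kappa)$. By Schwarz
reflection it is holomorphic in $\mathbb C\setminus[1/\kappa,\infty)$. It is bounded near
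$t=\infty$, which corresponds to $x=iH$. By (\ref{pole}) it grows like $|t-1/\kappa|^{-1/p}$ at
$1/\kappa$. Its Taylor series at $0$ therefore has radius exactly $1/\kappa>1$. This gives
(\ref{ser1}) for $0\le x<L$, and hence everywhere by symmetry. The recursion is (\ref{Feq})
with $q=4\beta^2t(1-t)(1-mt)$.

The upper edge of the cut corresponds to the points $\xi+iH$ with $0<\xi<X$. These are interior
points of $\Omega$, so $\phi$ lies in $S$ there. Hence $\Im F>0$ and $\Im F^p>0$ on that edge.
For $k\ge1$, Cauchy's formula gives
\[
b_k=\frac1\pi\int_{1/\kappa}^\infty\frac{\Im F(\tau+i0)}{\tau^{k+1}}\,d\tau\,,
\]
so $0<b_{k+1}<\kappa b_k$. It follows that
$\sum_{k>N}b_k\le\kappa^N\sum_{k\ge1}b_k=\kappa^N(\phi_2-\phi_1)$.

Now apply Cauchy's formula in the cut plane to $\Phi(t)=(F^p-\phi_1^p)/t$, which is $O(1/t)$ at
infinity. Since $t_x(x_*)=-B'(X)/\kappa^2$, Eq.~(\ref{pole}) shows that
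$(t-1/\kappa)\Phi(t)\to-\sqrt{p+1}\,B'(X)/(p\kappa)$ at the tip of the cut. A small circle
around the tip and the two edges of the cut therefore give
\[
\Phi(t)=\frac{\sqrt{p+1}}{p}\,\frac{B'(X)}{1-\kappa t}
+\frac1\pi\int_{1/\kappa}^\infty\frac{\Im F^p(\tau+i0)}{\tau(\tau-t)}\,d\tau\,.
\]
The substitution $\tau=1/B(\xi)$ turns this into (\ref{sup}).
\end{proof}

For the single pulse, with $\mu_c<\mu<1/4$, Eq.~(\ref{ser1}) is a series in $\tanh^2(Mx/2)$.
Its coefficients are rational in $\mu$, $M^2$ and $\phi_1$, so no integral has to be evaluated.
In this case $\Psi=2\beta\tanh\beta\xi-\Theta$, where
\[
\Theta(x,\xi)=\beta\,[\tanh\beta(x+\xi)-\tanh\beta(x-\xi)]
\]
is a kink-antikink pair of separation $2\xi$. Subtracting from (\ref{sup}) its limit as
$x\to\infty$, we find
\begin{equation}\label{pairs}
\phi^{2n-1}(x)=D-\frac{\sqrt{2n}}{2n-1}\,\Theta(x,X)-\int_0^X\sigma(\xi)\,\Theta(x,\xi)\,d\xi\,.
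\end{equation}
For $n=1$ the pulse consists of the first two terms alone \cite{ks}. Pulse Solution II of
\cite[Sec.~4.4]{ks} assumes a single pair for every $n$. Equation (\ref{pairs}) shows that for
$n\ge2$ all smaller separations are also present. Theorem \ref{thno} below confirms that a single
pair never gives a solution.

\subsection{Kink and Periodic Kink Solutions}

\begin{theorem}\label{thkink}
In Case III put $w=\sn(\beta x,m)$. The solution is, for all real $x$,
\begin{equation}\label{ser2}
\phi(x)=\sgn(w)\sum_{k\ge1}b_k\Big(\frac{2|w|}{1+|w|}\Big)^k\,,
\end{equation}
where $b_0=0$, $b_1=\sqrt C/(2\beta)$ and, for $k\ge0$,
\begin{equation}\label{rec2}
\begin{split}
(k+1)(k+2)b_{k+2}={}&(k+1)(2k+1)b_{k+1}-\frac{5-m}{4}k^2b_k\\
&+\frac{1-m}{8}(k-1)(2k-1)b_{k-1}+\frac{f_k}{4\beta^2}\,.
\end{split}
\end{equation}
The convergence is uniform and geometric:
\begin{equation}\label{rate}
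\limsup|b_k|^{1/k}\le\max\Big\{\frac34,\ \frac{1+\sqrt\kappa}{2}\Big\}<1\,.
\end{equation}
\end{theorem}

\begin{proof}
Now $\Omega$ is only part of $\mathcal R$. We first show that $\phi$ has no singularity in the
rest of $\mathcal R$. Since $\mu$ and $C$ are positive, $|\phi_x|^2\le C+G(|\phi|)$ for complex
$x$. A solution of (\ref{ode}) can be continued along a line as long as it stays bounded.
Hence, if $|\phi(x_0)|=r$, then $\phi$ is holomorphic in the disc about $x_0$ of radius
\[
T(r)=\int_r^\infty\frac{dv}{\sqrt{C+G(v)}}\,.
\]

Write $z=G+Ce^{-i\psi}=|z|e^{-i\alpha}$, where $0<\alpha\le\psi\le2\pi/3$. Taking the real part
of $ze^{i\psi/2}$ gives $(C+G)\cos(\psi/2)=|z|\cos(\alpha-\psi/2)$. Therefore
\begin{equation}\label{ineq}
(C+G)\big(\Im z^{-1/2}\big)^2
=\frac{\sin^2\frac\alpha2\,\sin\big(\frac{\pi+\psi}{2}-\alpha\big)}{\cos\frac\psi2}
\le\frac{\sin^3\frac{\pi+\psi}{6}}{\cos\frac\psi2}
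\le2\sin^3\frac{5\pi}{18}<1\,.
\end{equation}
The first inequality follows from the concavity of $\ln\sin$ on $(0,\pi)$. By (\ref{gamma}) and
(\ref{ineq}),
\begin{equation}\label{height}
H-\Im\gamma(r)=\int_r^\infty\Im z^{-1/2}\,dv<T(r)\,.
\end{equation}
At $x_0=\gamma(r)$ we have $|\phi|=r$, so $\phi$ continues vertically from $\gamma(r)$ up to
height $H$. These vertical segments fill $\mathcal R\setminus\Omega$, and continuations along
neighboring segments agree. Thus $\phi$ is holomorphic in $\mathcal R$. The case $r=0$ of
(\ref{height}) shows that the germ of $\phi$ at $x=0^+$ is also holomorphic in $|x|<H$.

Next regard $\phi$ as a function of $w$. The map $x\mapsto w$ sends $\mathcal R$ onto the first
quadrant, and $\phi$ is real and continuous for $0<w<\kappa^{-1/2}$. By reflection, $\phi$ is
holomorphic in the half plane $\Re w>0$ cut along $[\kappa^{-1/2},\infty)$. For $|w|<1$ we have
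\[
|\beta x|=\Big|\int_0^w\frac{dv}{\sqrt{(1-v^2)(1-mv^2)}}\Big|\le\tanh^{-1}|w|\,,
\]
while $\beta H=K(1-m)\ge\pi/2$. So $\phi$ is also holomorphic in the disc $|w|<\tanh(\pi/2)$.
The two continuations agree for small positive $w$, and hence on the half disc where both are
defined.

Finally put $t=2w/(1+w)$ and suppose that $|t|<\min\{4/3,\,2/(1+\sqrt\kappa)\}$. Then
$|w|=|t/(2-t)|<\kappa^{-1/2}$, so $w$ is not on the cut. If $\Re w\le0$, then
$4|w|^2<\frac{16}{9}(1+|w|^2)$, which gives $|w|^2<4/5<\tanh^2(\pi/2)$. Hence $F(t)=\phi$ is
holomorphic on this whole disc in the $t$ plane. This proves (\ref{rate}) and gives
(\ref{ser2}) for $0\le x<L$. The formula extends to all $x$ because $\phi$ and $w$ are both odd
and, for finite $L$, symmetric about $L$. The recursion is (\ref{Feq}) with
\[
q=\beta^2(1-t)\big[(2-t)^2-mt^2\big]=\beta^2\big[4-8t+(5-m)t^2-(1-m)t^3\big]\,,
\]
and $b_1$ follows from $\phi_x(0)=\sqrt C$.
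\end{proof}

For $m=1$ we have $2|w|/(1+|w|)=1-e^{-M|x|}$. The full kink, for every $n\ge2$ and every
$0<\mu<\mu_c$, is therefore
\begin{equation}\label{kink}
\phi(x)=\sgn(x)\sum_{k\ge1}b_k\big(1-e^{-M|x|}\big)^k\,,\qquad
b_{k+2}=\frac{(k+1)(2k+1)b_{k+1}-k^2b_k+f_k/M^2}{(k+1)(k+2)}\,.
\end{equation}
Its first coefficients are
\[
b_1=\frac{\sqrt{C_\delta}}{M}\,,\qquad b_2=\frac{b_1}{2}\,,\qquad
b_3=\Big(\frac13+\frac{\mu}{6M^2}\Big)b_1\,.
\]

We have not used that $p$ is odd in this section. With $p=2n$, Theorems \ref{thpulse} and
\ref{thkink} apply equally to the $\phi^{4n+2}$-$\phi^{2n+2}$-$\phi^2$ models \cite{sck} for
$n\ge2$.

\section{Absence of Closed Form Solutions for $n\ge2$}

We return to $p=2n-1\ge3$. We say that a solution has a \emph{closed form} if, on some interval
where it is positive, it belongs to an iterated strongly normal extension of $\mathbb C$ in the
sense of \cite{krs}. This class contains every function built from constants by finitely many
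of the following steps:
\begin{itemize}
\item arithmetic, differentiation, and solving an algebraic equation;
\item solving a linear differential equation whose coefficients are already built;
\item substituting a function already built into an elliptic function.
\end{itemize}
In particular, it contains all finite combinations and compositions of elementary, Jacobi
elliptic, hypergeometric and Heun functions, and their integrals.

The polynomial part of $\sqrt P$ at infinity is a combination of $u^{p+1}$ and $u$, so it
vanishes at $u=0$. Hence $P$ is not a square when $C\ne0$. Let $\Sigma$ be the compact Riemann
surface of $y^2=P(u)$, and let $\omega=du/y$. Along a solution, $(u,y)=(\phi,\phi_x)$ and
$\omega=dx$. We use two known results.

\medskip\noindent
{\bf (A)} (\cite[Theorem 1.1]{krs}, extending \cite{npt}.) If $\phi_x^2=P(\phi)$ has a
nonconstant closed form solution, then there is a nonconstant meromorphic function $\theta$ on
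$\Sigma$ such that
\begin{equation}\label{types}
\omega=d\theta\,,\qquad\text{or}\qquad\omega=c\,\frac{d\theta}{\theta}\,,\qquad\text{or}\qquad
\omega^2=\frac{(d\theta)^2}{4\theta^3-g_2\theta-g_3}\,.
\end{equation}
Here $c,g_2,g_3$ are constants with $g_2^3\ne27g_3^2$. In the third case $\omega$ is the pullback
of the holomorphic differential of an elliptic curve, so it has no poles.

\medskip\noindent
{\bf (B)} (Liouville's theorem \cite{ros}.) If $\int\omega$ is an elementary function of $u$,
then
\begin{equation}\label{liou}
\omega=d\theta_0+\sum_{j=1}^{J}c_j\frac{d\theta_j}{\theta_j}
\end{equation}
for some constants $c_j$ and meromorphic functions $\theta_j$ on $\Sigma$.

\subsection{Kink and Pulse Solutions}

In this subsection we also allow $\mu\le0$. The full kink still exists there, with the same
formulas for $D$, $\delta$ and $C_\delta$.

\begin{theorem}\label{thno}
Let $n\ge2$. Let $\phi$ be the full kink for any $\mu<\mu_c$, or the pulse on the background
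$\delta$ for any $\mu_c<\mu<1/4$. Then $\phi(x)$ has no closed form, and the inverse function
$x(\phi)$ is not elementary.
\end{theorem}

\begin{proof}
We have $C=C_\delta\ne0$. We show that all residues of $\omega$ are real, but that one of its
periods is not purely imaginary.

The poles of $\omega$ lie over the multiple zeros of $P$. At such a zero $u\ne0$ and $f(u)=0$,
so $s=u^p$ is one of the real numbers $D$ and $1-D$. The equation $U(u)=-C$ then shows that
$u^2$ is real. Since $p$ is odd, $u$ is real. Now $\frac12P''(u)=ps(2s-1)$ is positive unless
$0<s<1/2$. That would mean $u=\delta_-$, which is impossible because
$P(\delta_-)>P(\delta)=0$. So all poles of $\omega$ are simple, with real residues
$\pm[ps(2s-1)]^{-1/2}$. There are poles, since $\delta$ is a double zero.

Next consider the path on $\Sigma$ given by
\[
u=\zeta r\,,\qquad y=\zeta\sqrt{U(r)+\zeta^{-2}C}\,,\qquad -\infty<r<\infty\,.
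\]
It lies on $\Sigma$ by (\ref{rot}). Because $\zeta^2$ is not real, the radicand is never real,
and we may use the principal root throughout. Because $p+1$ is even, $y/u^{p+1}$ tends to
$1/\sqrt{p+1}$ at both ends. The two ends are thus the same point of $\Sigma$, and the path is
closed. The corresponding period is
\begin{equation}\label{period}
\Pi=\int_{-\infty}^\infty\frac{dr}{\sqrt{U(r)+\zeta^{-2}C}}\,,\qquad \Re\Pi>0\,,
\end{equation}
since the integrand has positive real part everywhere.

Suppose that $x(\phi)=\int\omega$ is elementary, so that (\ref{liou}) holds. The residue at any
point is $\sum_jc_j\operatorname{ord}\theta_j$. Extend a basis of the rational span of the
residues to a basis of the rational span of the $c_j$. After clearing denominators and
regrouping the $\theta_j$, we may assume that the $c_j$ are rational multiples of the elements of
this basis, one for each element. A function $\theta_j$ that belongs to one of the added
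elements then has no zeros or poles, so it is constant. All the other $c_j$ are real. Every
period of $\omega$ lies in $2\pi i\sum_j\mathbb Zc_j$, summed over these real $c_j$, and so is
purely imaginary. This contradicts (\ref{period}).

Finally, suppose that $\phi$ has a closed form. The third case of (\ref{types}) is excluded
because $\omega$ has poles. The first two cases would make $\int\omega$ elementary.
\end{proof}

For $n\ge2$ and $\mu>0$, the solutions (\ref{zero}) are therefore the only kinks and pulses with
a closed form. In particular, Pulse Solution II of \cite{ks} does not give a pulse solution for
any choice of its constants.

The absence of exceptional values of $\mu$ depends on the model. For the even value $p=4$, at
$\mu=1/9$ and $C=C_\delta$, one has
\[
P=\frac{(v^2-v-1)^2(v+2)}{45\sqrt3}\,,\qquad v=\sqrt3\,u^2\,.
\]
The inverse function of that kink is elementary.

\subsection{Periodic Solutions}

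\begin{theorem}\label{thper}
Let $n\ge2$, and consider the periodic solutions of Cases II and III.
\begin{enumerate}
\item[(a)] For no such solution does a positive integer power of $\phi$ extend from $(0,L)$ to a
meromorphic function on $\mathbb C$. In particular, none is a root of an elliptic function.
\item[(b)] If such a solution has a closed form, then $\mu$ and $C$ are both algebraic numbers.
Hence there are at most countably many such pairs $(\mu,C)$, and no continuous family of them.
\end{enumerate}
\end{theorem}

For part (b) we allow complex coefficients and write
\begin{equation}
W(u)=u^2h(u^p)\,,\qquad h(s)=s^2+a_1s+a_0\,.
\end{equation}
After a rescaling of $x$, our first integral is $\phi_x^2=W(\phi)+E$ with
\begin{equation}\label{par}
(a_0,a_1,E)=(p+1)\Big(\mu,\ -\frac{2}{p+2},\ C\Big)\,.
\end{equation}

\begin{lemma}\label{loop}
If $(a_0,a_1)\ne(0,0)$, there is a loop $\mathcal L$, avoiding the zeros of $W$, along which
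$\sqrt W$ returns to its initial value and $\oint_{\mathcal L}W^{-3/2}du\ne0$.
\end{lemma}

\begin{proof}
Otherwise $W^{-3/2}$ has a primitive that is meromorphic on the Riemann surface of $\sqrt W$.
It can be taken in the form $Q(u)/\sqrt W$ with $Q$ rational, so that $WQ'-\frac12W'Q=1$.
This equation is preserved by $Q(u)\mapsto\zeta Q(\zeta u)$. By averaging we may assume that
$Q=\chi(u^p)/u$ with $\chi$ rational. Then
\begin{equation}\label{chi}
p\,s\,h\,\chi'-\Big(2h+\frac p2\,s\,h'\Big)\chi=1\,.
\end{equation}

At $s=0$ or $s=\infty$, let $h$ and $\chi$ behave like $s^k$ and $s^j$. The leading term on the
left is a nonzero multiple of $[p(j-k/2)-2]\,s^{j+k}$. The bracket cannot vanish, since $p$ does
not divide $4$. Hence $j=-k$. Thus $\chi$ has a double zero at infinity. It has at most a simple
pole at $0$, and only if $h(0)=0$.

At a pole $s_0\ne0$ of $\chi$, let $h$ and $\chi$ behave like $(s-s_0)^k$ and $(s-s_0)^j$, with
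$j<0$. The leading term is a nonzero multiple of $(j-k/2)(s-s_0)^{j+k-1}$. This forces $k=2$ and
$j=-1$. The quadratic $h$ cannot have both a zero at $0$ and a double zero elsewhere. So $\chi$
has at most one pole, counted with multiplicity, which contradicts its double zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thper}]
(a) This is the usual Painlev\'e branching argument. If a power of $\phi$ is meromorphic near
$x_*$, then by (\ref{pole}) $\phi$ is $(x-x_*)^{-1/p}$ times a holomorphic function. One
clockwise turn around $x_*$ changes $\phi$ into $\zeta\phi$. Both functions satisfy
$\phi_x^2=C+U(\phi)$, so (\ref{rot}) gives $\zeta^2C=C$. This contradicts $C\ne0$.

(b) As in the proof of Theorem \ref{thno}, a multiple zero of $P$ is real, so it is $\delta$ or
$\delta_-$. Neither is a zero of $P$ for a periodic solution. Thus $\omega$ has no poles, and
only the third case of (\ref{types}) can occur. So $\int_{\phi_2}\omega$ defines a map from
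$\Sigma$ to $\mathbb C/\Lambda$, where $\Lambda$ is the period lattice of the Weierstrass
function $\wp$ with invariants $g_2,g_3$. This map is odd under $y\to-y$. Its composition with
$\wp$ is therefore a nonconstant rational function $R(u)$. In the normalization (\ref{par}),
\begin{equation}\label{red}
(W+E)\,R'^2=4R^3-g_2R-g_3\,,\qquad g_2^3\ne27g_3^2\,.
\end{equation}
Conversely, (\ref{red}) implies that $R=\wp(x(u)+\text{const})$, where
$x(u)=\int du/\sqrt{W+E}$, and that all periods of this integral lie in $\Lambda$.

For $N\ge1$, let $Z_N$ be the set of $(a_0,a_1,E)\in\mathbb C^3$ with $E\ne0$ for which
(\ref{red}) holds with some $g_2,g_3$ and some $R$ of degree $N$. We claim that
\begin{equation}\label{claim}
\text{no point $(a_0^*,a_1^*,0)$ with $(a_0^*,a_1^*)\ne(0,0)$ is a limit of points of $Z_N$.}
\end{equation}

First, near such a point the nonzero periods are bounded away from zero on $Z_N$. Fix a point
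$u_0$ where the limiting $W$ does not vanish, and normalize $x(u_0)=0$. By Rouch\'e's theorem
there is an $\epsilon>0$ such that, for all nearby parameters, $x(u)$ takes every value of modulus
less than $\epsilon$ on a fixed disc about $u_0$. Suppose that $\lambda\in\Lambda$ and
$0<|\lambda|<\epsilon/N$. Then $R$ takes the same value at $N+1$ distinct points, where
$x=0,\lambda,\dots,N\lambda$. This is impossible in degree $N$. So every nonzero period has
modulus at least $\epsilon/N$.

Second, there is a small nonzero period. Take the loop $\mathcal L$ of Lemma \ref{loop} for
$(a_0^*,a_1^*)$, and put
\[
I(a_0,a_1,E)=\oint_{\mathcal L}\frac{du}{\sqrt{W+E}}\,.
\]
This function is holomorphic near the limit point, and $\partial I/\partial E\ne0$ there. It is
therefore injective in $E$ on a fixed neighborhood. Since $W(\zeta u)=\zeta^2W(u)$, the period
along the rotated loop $\zeta\mathcal L$ is $\pm I(a_0,a_1,\zeta^{-2}E)$. Hence
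\[
I(a_0,a_1,\zeta^{-2}E)-I(a_0,a_1,E)
\]
is a period. It is nonzero for small $E\ne0$ and tends to zero with $E$. Together with the lower
bound, this proves (\ref{claim}).

Rescaling $u$ and $R$ shows that $Z_N$ is invariant under
\begin{equation}\label{scale}
(a_0,a_1,E)\mapsto(\nu^{2p}a_0,\ \nu^pa_1,\ \nu^{2p+2}E)\,,\qquad \nu\ne0\,.
\end{equation}
The slice of $Z_N$ at $E=1$ is bounded. Indeed, an unbounded sequence in it could be rescaled to
have $\max\{|a_0|^{1/2},|a_1|\}=1$ and $E\to0$, contrary to (\ref{claim}). The slice is also the
projection of a set defined by polynomial equations and inequations over $\mathbb Q$. By
Chevalley's theorem it is constructible over $\mathbb Q$. A bounded constructible subset of
$\mathbb C^2$ is finite, so the slice consists of finitely many algebraic points. To reach a point
of the form (\ref{par}) from one of them, we need $\nu^pa_1=-2(p+1)/(p+2)$. Hence $\nu$ is
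algebraic, and so are $\mu$ and $C$.
\end{proof}

\section{Conclusion}

Together with the known solutions (\ref{zero}), Theorems \ref{thpulse} and \ref{thkink} give all
nonconstant bounded static solutions of the $\phi^{4n}$-$\phi^{2n}|\phi|$-$\phi^2$ model for
$n\ge2$ and $\mu>0$. This answers the third open problem of \cite{ks}. The kink is the series
(\ref{kink}), and the periodic solutions are (\ref{ser1}) and (\ref{ser2}). The pulse on a
nonzero background is the superposition (\ref{pairs}). Theorem \ref{thno} shows that $n=1$ is the
only member of the family in which the full kink or this pulse has a closed form.

We have not settled the following questions.

\begin{enumerate}
\item Is the exceptional set in Theorem \ref{thper}(b) empty? The proof shows that it is finite
for each degree $N$, and we know of no point in it.

\item Does the series (\ref{kink}) converge on the whole line for all $\mu<0$, where the potential
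is a double well? Theorem \ref{thno} covers this range, but the bound $|P(u)|\le C+G(|u|)$ used
for Theorem \ref{thkink} fails there.

\item Does the full kink have a superposition formula with positive weights, like (\ref{pairs})?
\end{enumerate}

\section{Appendix}

For $n=1$ the polynomial $P=C+\mu u^2-\frac23u^3+\frac12u^4$ is a quartic, and classical formulas
apply. We record them because they answer the first two open problems of \cite{ks}. We claim no
novelty for them.

\medskip\noindent{\bf Solution AI: The Full Kink for $\mu<2/9$}

For $x>0$ the function $v=1/(\delta-\phi)$ satisfies the linear equation
$v_{xx}=M^2v-(\delta-\frac13)$. With $\phi(0)=0$ and $\phi_x(0)=\sqrt{C_\delta}$ this gives
\begin{equation}
\phi=\sgn(x)\left\{\delta-\Big[A+\Big(\frac1\delta-A\Big)\cosh Mx
+\frac{\sqrt{C_\delta}}{M\delta^2}\sinh M|x|\Big]^{-1}\right\},\qquad
A=\frac{3\delta-1}{3M^2}\,.
\end{equation}
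This is the dark soliton of \cite{k1}. It is defined on the whole line. The inaccessible interval
reported in \cite{ks} disappears when the integration constant of each half is chosen so that it
vanishes at $x=0$.

\medskip\noindent{\bf Solution AII: The Periodic Solutions for $0<\mu<1/4$}

The Weierstrass inversion formula \cite[Sec.~20.6]{ww} gives
\begin{equation}
\phi=\phi_2+\frac{6f(\phi_2)}{12\,\wp(x-L)-f'(\phi_2)}\,,\qquad
g_2=\frac C2+\frac{\mu^2}{12}\,,\qquad
g_3=\frac{(3\mu-1)C}{36}-\frac{\mu^3}{216}\,.
\end{equation}
In Case II this holds for all $x$. In Case III it holds for $0\le x\le2L$ and is extended by
$\phi(x+2L)=-\phi(x)$.

\end{document}
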